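\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand\pf{\noindent{\em Proof.}~~}
\newcommand\ip[1]{[#1]}
\newcommand\gen[1]{\langle #1\rangle}

\title{Majorana Representations of the Sporadic Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The axioms of Majorana theory describe the way in which the $2A$-involutions of the Monster arise from idempotents of the Griess algebra. Majorana representations have so far been studied mostly one group at a time. We decide their existence for all 26 sporadic simple groups: exactly thirteen have one. The groups $M_{23}$, $M_{24}$, $McL$, $Co_1$, $Co_2$ and $Co_3$ have none, although each is generated by $6$-transpositions and is a composition factor of a group which has one. We use only the basic axioms, and assume neither the $2A$ condition, nor finite dimension, nor that an axis is determined by its involution.
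\end{abstract}

\section{Majorana axes and sporadic groups}

Griess \cite{g82} constructed the Monster $M$ as a group of automorphisms of a commutative algebra. In Conway's version \cite{c85} this algebra $V_M$ has dimension $196\,884$ and contains an idempotent $a_t$ for every involution $t$ of class $2A$. Miyamoto \cite{m96} explained how to recover $t$ from the eigenspaces of $a_t$, and Ivanov \cite{iv09} made this mechanism into a system of axioms, which we now recall.

\medskip\noindent
A {\em Majorana algebra} is a commutative real algebra $V$ with a symmetric bilinear form such that
\begin{itemize}
\item[(M1)] the form is positive definite and $(uv,w)=(u,vw)$ for all $u,v,w\in V$;
\item[(M2)] $(uu,vv)\ge (uv,uv)$ for all $u,v\in V$.
\end{itemize}
An element $a\in V$ is a {\em Majorana axis}, or just an {\em axis}, if
\begin{itemize}
\item[(M3)] $aa=a$ and $(a,a)=1$;
\item[(M4)] multiplication by $a$ is diagonalizable with eigenvalues in $\{1,0,\frac14,\frac1{32}\}$;
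\item[(M5)] its $1$-eigenspace is spanned by $a$;
\item[(M6)] the map $\tau(a)$, which is $-1$ on the $\frac1{32}$-eigenspace and $1$ on the others, is an automorphism of $V$;
\item[(M7)] on the subalgebra $V^a$ fixed by $\tau(a)$, the map $\sigma(a)$, which is $-1$ on the $\frac14$-eigenspace and $1$ on the others, is an automorphism.
\end{itemize}
Both $\tau(a)$ and $\sigma(a)$ are isometries. To clear denominators we write $\ip{u,v}=256\,(u,v)$.

\begin{defi}
A {\em Majorana representation} of a group $G$ consists of a Majorana algebra generated by a set $A$ of axes and an isomorphism of $G$ with $\gen{\tau(a)\mid a\in A}$.
\end{defi}

\noindent
The model example is $V_M$. There $t\mapsto a_t$ is injective and $M$-equivariant, and $\tau(a_t)=t$. The theory rests on the following theorem. It is due to Sakuma \cite{s07} for vertex operator algebras and was proved from the above axioms in \cite{ipss}. The algebras themselves were computed by Norton \cite{n96}.

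\begin{thm}\label{sakuma}
Let $a_0\ne a_1$ be axes, and extend them to a sequence $(a_i)_{i\in\mathbb Z}$ by the rule $\tau(a_i)a_j=a_{2i-j}$. This sequence has period $N$ and $N$ distinct terms, where $2\le N\le 6$. The subalgebra generated by $a_0$ and $a_1$ has one of the eight types $NX$ in Table~$1$.
\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|}
\hline
Type & $\ip{a_0,a_1}$ & Properties used below\\
\hline
$2A$ & 32 & $a_0a_1=\frac18(a_0+a_1-a_0\circ a_1)$, where $a_0\circ a_1:=\sigma(a_0)a_1=\sigma(a_1)a_0$\\
$2B$ & 0 & \\
$3A$ & 13 & $a_0a_1=\frac1{32}(2a_0+2a_1+a_2)-\frac{135}{2048}u$, where $u$ is the $3A$-axis\\
$3C$ & 4 & \\
$4A$ & 8 & $(a_i,a_{i+2})$ has type $2B$\\
$4B$ & 4 & $(a_i,a_{i+2})$ has type $2A$, $z=a_i\circ a_{i+2}$ for all $i$,\\
 & & $a_0a_1=\frac1{64}(a_0+a_1-a_2-a_3+z)$\\
$5A$ & 6 & \\
$6A$ & 5 & $(a_i,a_{i+3})$ has type $2A$, $z=a_i\circ a_{i+3}$ for all $i$,\\
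 & & $(a_0,a_2)$ has type $3A$ with $3A$-axis $u$,\\
 & & $a_0a_1=\frac1{64}(a_0+a_1-a_2-a_3-a_4-a_5+z)+\frac{45}{2048}u$\\
\hline
\end{tabular}

\medskip
Table 1. The algebras generated by two axes.
\end{center}

\noindent
The {\em type} of a pair of axes is that of the subalgebra it generates. The group $\gen{\tau(a_0),\tau(a_1)}$ is transitive on the $a_i$ when $N$ is odd, and has two orbits of length $N/2$ when $N$ is even. Since $\tau(a_N)=\tau(a_0)$, we have $(\tau(a_0)\tau(a_1))^N=1$. So a group with a Majorana representation is generated by a normal set of {\em $6$-transpositions}: involutions whose pairwise products have order at most~6. In types $4B$ and $6A$ we call $z$ the {\em centre} of the subalgebra. It has length 1 and is fixed by $\tau(a_0)$ and $\tau(a_1)$.

\medskip\noindent
It is a basic question how far the axioms force a group to come from the Monster. Franchi, Ivanov and Mainardis \cite{fim16} showed that the bitranspositions of $S_n$ afford a Majorana representation only for $n\le12$. In \cite{fim20} they proved uniqueness for the Harada--Norton group. Seress \cite{se12} computed a representation of $M_{11}$, and Brouwer and Ivanov \cite{bi22} treated $U_3(5)$. These results use additional axioms. One of them is the {\em $2A$ condition}, which requires $a\circ b$ to be an axis of the whole algebra, with involution $\tau(a)\tau(b)$. We settle the existence problem for the sporadic groups from (M1)--(M7) alone.

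\begin{main}\label{A}
A sporadic simple group has a Majorana representation if and only if it is one of
$$M_{11},\ M_{12},\ M_{22},\ J_2,\ HS,\ Suz,\ He,\ HN,\ Fi_{22},\ Fi_{23},\ Fi_{24}',\ B,\ M.$$
Each of these thirteen groups has a Majorana representation on a subalgebra of $V_M$.
\end{main}

\begin{main}\label{B}
A sporadic simple group is a composition factor of some finite group with a Majorana representation if and only if it is one of the thirteen groups above or one of
$$M_{23},\ M_{24},\ McL,\ Co_1,\ Co_2,\ Co_3.$$
\end{main}

\noindent
The existence statements are drawn from the known subgroup structure of $M$. The groups $Th$, $J_1$, $J_3$, $J_4$, $O'N$, $Ly$ and $Ru$ have no class of $6$-transpositions. The substance of the paper is the exclusion of the six groups displayed in Theorem~\ref{B}.

In \cite{fim20} it is also required that two axes have type $2A$ whenever the product of their involutions is the involution of an axis. Under those axioms the involutions of axes cannot fill a subgroup $2^3$ \cite[Lemma 4.2]{w17}. That obstruction is not available here: the thirteen groups include $M_{22}$, which has one class of involutions and contains $2^4$. We have instead to prove the $2A$ condition for the pairs where we need it, and $Co_2$ requires a further argument.

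Axiom (M2) enters only through Theorem~\ref{sakuma}, which holds without it \cite{hrs}.

\section{On the sporadic groups}

We list the facts about finite groups on which the proofs depend. Class names, centralizers, subgroups and power maps are those of the ATLAS \cite{atlas}. For the Monster see also \cite{c85,n98}.

\begin{itemize}
\item[(P1)] The group $McL$ has one class of involutions and contains $2^4{:}A_7$. The centralizer $2.A_8$ of an involution is transitive on its $210$ non-central involutions. Thus $McL$ is transitive on ordered pairs of distinct commuting involutions.

\item[(P2)] The group $M_{23}$ has one class of involutions. For an involution $t$ we have $C(t)=Q{:}L_3(2)$ with $Q\cong2^4$. The group $N(Q)=Q{:}A_7$ is doubly transitive on $Q\setminus\{1\}$. Every involution $s\in N(Q)\setminus Q$ satisfies $C_Q(s)=[Q,s]\cong2^2$.

\item[(P3)] The group $M_{24}$ has two classes of involutions, and $2A$ meets $M_{23}$. The groups $Co_3$, $Co_2$ and $Co_1$ have two, three and three classes. Their traces on the Leech lattice are $8,0$ for $2A,2B$ in $Co_3$, and $-8,8,0$ for $2A,2B,2C$ in $Co_2$. In $Co_1$, class $2A$ lifts to involutions of trace $\pm8$, class $2C$ to involutions of trace $0$, and class $2B$ to elements of order~4. All three Conway groups contain $McL$, whose involutions have trace~8.

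\item[(P4)] Every involution in the groups and classes of Table~2 inverts an element of the stated odd order $n$, inside a conjugate of the stated subgroup.
\end{itemize}

\begin{center}
\begin{tabular}{|l|l|c||l|l|c|}
\hline
Group, class & Subgroup & $n$ & Group, class & Subgroup & $n$\\
\hline
$M_{24}$, $2B$ & $L_2(23)$ & 11 & $J_3{:}2$, outer & $19{:}18$ & 19\\
$Co_3$, $2B$ & $L_2(8)$ & 7 & $O'N$ & $J_1$ & 19\\
$Co_2$, $2C$ & $L_2(8)$ & 7 & $O'N{:}2$, outer & $31{:}30$ & 31\\
$Co_1$, $2C$ & $L_2(8)$ & 7 & $Ly$ & $67{:}22$ & 67\\
$Co_1$, $2B$ & $J_2$ & 7 & $Ru$, $2A$ & $Sz(8)$ & 13\\
$Th$ & $L_2(19)$ & 9 & $Ru$, $2B$ & $29{:}14$ & 29\\
$J_1$ & $19{:}6$ & 19 & $J_4$, $2A$ & $U_3(11)$ & 11\\
$J_3$ & $L_2(19)$ & 9 & $J_4$, $2B$ & $29{:}28$ & 29\\
\hline
\end{tabular}

\medskip
Table 2. Classes which are not $6$-transpositions.
\end{center}

\noindent
Where no class is named, there is only one. The table covers all involutions in the automorphism groups of $Th$, $J_1$, $J_3$, $J_4$, $O'N$, $Ly$ and $Ru$. If $t$ inverts an element $g$ of odd order $n$, then $t\,t^g=g^2$ has order $n$, so none of these classes consists of $6$-transpositions.

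For the Conway groups the classes can be recognized as follows. An element of order 7 in $Co_2$ or $Co_3$ fixes a $6$-space of the Leech lattice. An involution inverting it has trace of absolute value at most 6, hence trace~0. The involutions of $J_2$ which invert an element of order 7 lift to elements of order 4 in $2.J_2<2.Co_1$.

\begin{itemize}
\item[(P5)] The class $2A$ of $Co_2$ has $56\,925$ elements. Its centralizer $2^{1+8}{:}S_6(2)$ is a perfect maximal subgroup. The action on this class has rank~5, and the four non-trivial relations $R_1,\dots,R_4$ consist of pairs whose products have orders $2,2,3,4$, respectively. The eigenvalues $\theta_j$ of their adjacency matrices are given in Table~3. The first row lists the valencies $k_j$. (The collapsed adjacency matrices, which determine the table, can be found in \cite{ps97}.)
\end{itemize}

\begin{center}
\begin{tabular}{|r||r|r|r|r|}
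\hline
Multiplicity $m$ & $\theta_1$ & $\theta_2$ & $\theta_3$ & $\theta_4$\\
\hline
$1$ & $1260$ & $1008$ & $14336$ & $40320$\\
$275$ & $225$ & $-234$ & $1088$ & $-1080$\\
$2024$ & $135$ & $108$ & $-64$ & $-180$\\
$23000$ & $-27$ & $18$ & $80$ & $-72$\\
$31625$ & $9$ & $-18$ & $-64$ & $72$\\
\hline
\end{tabular}

\medskip
Table 3. The association scheme on the class $2A$ of $Co_2$.
\end{center}

\begin{itemize}
\item[(P6)] The Monster has the centralizers shown in Table~4. Each class in the last row consists of the products of an element of the first row with a commuting $2A$-involution. The central involutions of the subgroups $6.Suz<C(3B)$ and $2.J_2<C(5B)$ lie in $2B$.
\end{itemize}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$3A$ & $3B$ & $5A$ & $5B$ & $7A$ & $11A$\\
\hline
$3.Fi_{24}'$ & $3^{1+12}.2.Suz$ & $5\times HN$ & $5^{1+6}{:}2.J_2$ & $7\times He$ & $11\times M_{12}$\\
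\hline
$6A$ & $6D$ & $10A$ & $10C$ & $14A$ & $22A$\\
\hline
\end{tabular}

\medskip
Table 4. Centralizers in the Monster.
\end{center}

\begin{itemize}
\item[(P7)] The following involutions lie in the class $2A$ of $M$: some non-central involutions of $C(2A)=2.B$; the transpositions of the subgroup $Fi_{23}$ centralizing an $S_3$ (see \cite{ly16}); and the bitranspositions of $A_{12}<HN$. The centralizer in $HN$ of such a bitransposition is $2.HS.2$. The group $C(2B)=2^{1+24}.Co_1$ contains $2A$-involutions which map onto the class $2A$ of $Co_1$.

\item[(P8)] The group $HS$ contains $M_{22}$ and $M_{11}$. In each of these three groups exactly one class of involutions consists of squares.
\end{itemize}

\section{Representations inside the Monster algebra}

We begin with the existence statements, for which the method is well known.

\begin{lem}\label{sub}
Let $H\le M$ be generated by a set $R$ of $2A$-involutions which is normal in $H$. Then $H/Z(H)$ has a Majorana representation on a subalgebra of $V_M$.
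\end{lem}

\pf The group $H$ acts on the subalgebra generated by the $a_t$ with $t\in R$, and each $t\in R$ acts as $\tau(a_t)$. An element of $H$ fixes $a_t$ exactly when it commutes with $t$. So the kernel of the action is $Z(H)$.~\qed

\begin{lem}\label{exist}
The thirteen groups in Theorem~\ref{A} have Majorana representations on subalgebras of $V_M$. The six further groups in Theorem~\ref{B} are composition factors of finite groups with such representations.
\end{lem}

\pf Lemma~\ref{sub} applies to every quasisimple subgroup of $M$ which contains a non-central $2A$-involution. By (P6) and (P7) this covers
$$M,\quad 2.B,\quad 3.Fi_{24}',\quad HN,\quad He,\quad M_{12},\quad Fi_{23},\quad 2.Fi_{22}.$$
The subgroups $6.Suz$ and $2.J_2$ have odd index in $C(3B)$ and $C(5B)$. Hence they contain $2A$-involutions, and these are not central by (P6).

Let $t$ be a bitransposition of $A_{12}<HN$. The group $A_8$ on the eight points fixed by $t$ is perfect, so it lies in the subgroup $2.HS$ of $C_{HN}(t)$. Its bitranspositions are $2A$-involutions, and this deals with $HS$. They are also squares. By (P8) their images in $HS$ are therefore conjugate to the involutions of $M_{22}$ and of $M_{11}$. Now apply Lemma~\ref{sub} to the non-central $2A$-involutions in the preimages of these two groups.

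Finally, each of the six further groups is a simple subgroup $S$ of $Co_1$ which meets the class $2A$ of $Co_1$. Let $H$ be generated by the $2A$-involutions of $2^{1+24}.Co_1$ that map into $S$. By (P7) the image of $H$ is a non-trivial normal subgroup of $S$. So $S$ is a composition factor of $H/Z(H)$.~\qed

\section{Three axes}

In this section we consider an axis $e$ which has type $2A$ with two given axes. The subalgebra $V^e$ is itself a Majorana algebra. If $(e,a)$ has type $2A$, then $a$ and $a\circ e=\sigma(e)a$ are axes of $V^e$. So Theorem~\ref{sakuma} applies to $a\circ e$ in $V^e$, even though it need not be an axis of $V$. Lam and Yamauchi \cite[\S3]{ly16} studied such triples in vertex operator algebras, and part (i) below is an analogue of their Lemma~3.2.

\begin{lem}\label{centre}
Let $a_0$, $a_1$ and $e$ be axes such that $(e,a_0)$ and $(e,a_1)$ have type $2A$.
\begin{itemize}
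\item[{\rm (i)}] If $(a_0,a_1)$ has type $3A$, with $3A$-axis $u$, then $(e,u)=0$.
\item[{\rm (ii)}] If $(a_0,a_1)$ has type $4B$ or $6A$, with centre $z$, then $e=z$.
\end{itemize}
\end{lem}

\pf The group $D=\gen{\tau(a_0),\tau(a_1)}$ fixes $e$. Hence $(e,a_i)$ has type $2A$ for all $i$, and $D$ acts on $V^e$ and commutes there with $\sigma(e)$. Put $a'=a_0\circ e$. On $V^e$ we have
$$\tau(a')=\sigma(e)\tau(a_0)\sigma(e)=\tau(a_0),$$
so $\tau(a')$ and $\tau(a_1)$ generate the restriction of $D$ to $V^e$. In each of the three cases $\tau(a_0)$ moves $a_1$. Therefore the pair $(a',a_1)$ has type $N'X$ with $N'\ge3$, and $p:=\ip{a',a_1}$ is at most $13$. From $(a_0a_1,e)=(a_1,a_0e)$ we obtain
\begin{equation}\label{basic}
8\,\ip{a_0a_1,e}=\ip{a_0,a_1}+32-p.
\end{equation}

Suppose that $(a_0,a_1)$ has type $3A$. The $D$-orbit of $a_1$ is $\{a_0,a_1,a_2\}$. It does not contain $a'$, because $\ip{a',a_0}=32$. Hence $N'=6$ and $p=5$, and (\ref{basic}) gives $\ip{a_0a_1,e}=5$. Table~1 gives $\ip{a_0a_1,e}=5-\frac{135}{2048}\ip{u,e}$, which proves (i).

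Suppose that the type is $4B$. The $D$-orbit of $a_1$ is $\{a_1,a_3\}$, so $N'=4$. As $(a_1,a_3)$ has type $2A$, the pair $(a',a_1)$ has type $4B$ and $p=4$. By Table~1 the left side of (\ref{basic}) is $\frac18\ip{z,e}$, while the right side is $32$. Thus $(z,e)=1$.

Suppose that the type is $6A$. Applying (i) to $(a_0,a_2)$ gives $(e,u)=0$. Then (\ref{basic}) reads
$$\tfrac18\bigl(\ip{z,e}-64\bigr)=37-p.$$
So $\ip{z,e}=360-8p\ge256$, that is, $(z,e)\ge1$.

In the last two cases $z$ and $e$ have length 1, so positive definiteness gives $z=e$.~\qed

\section{Axes and involutions}

Let $H$ be a finite group of automorphisms of a Majorana algebra $V$, and let $x$ be an axis with $1\ne\tau(x)\in H$. Write $X$ for the $H$-orbit of $x$. Then $T=\tau(X)$ is a conjugacy class of $H$, which we call a {\em Majorana class}. A non-trivial finite group with a Majorana representation has a Majorana class. Every Majorana class consists of $6$-transpositions, and every subgroup which meets it has a Majorana class of its own.

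The map $\tau\colon X\to T$ need not be injective. The next lemma shows that it is injective in the cases that concern us.

\begin{lem}\label{inj}
The map $\tau\colon X\to T$ is a bijection if one of the following holds:
\begin{itemize}
\item[{\rm (i)}] two elements of $T$ have a product of order $5$;
\item[{\rm (ii)}] two elements of $T$ have a product of order $3$, the group $H$ is simple, and for $t\in T$ the centralizer $C_H(t)$ is perfect and maximal in $H$.
\end{itemize}
\end{lem}

\pf Fix $t\in T$ and let $F=\{x\in X\mid\tau(x)=t\}$. We must show that $|F|=1$.

(i) Choose $y\in X$ such that $t\tau(y)$ has order 5, and put $D=\gen{t,\tau(y)}$. For every $x\in F$ the pair $(x,y)$ has type $5A$, so $x$ lies in the $D$-orbit of $y$. The five axes of this orbit have five different involutions, so $x$ is unique.

(ii) Let $x\ne x'$ be in $F$. Let $s\in T$ be such that $D=\gen{s,t}\cong S_3$. The $D$-orbits of $x$ and $x'$ each consist of three axes with different involutions, so they are disjoint. Let $y$ be the axis in the orbit of $x$ with $\tau(y)=s$. Then $(a_0,a_1)=(x',y)$ has type $6A$. The only axis in the orbit of $y$ fixed by $t$ is $a_3$, so $x=a_3$. Hence $(x,x')$ has type $2A$, and $x\circ x'$ is the centre of this $6A$ algebra. In particular $x\circ x'$ is fixed by $s$ and $t$.

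Let $L$ be generated by $t$ and all such $s$. It is normalized by $C=C_H(t)$ and is not contained in $C$. By maximality $LC=H$, so $L$ is normal, and hence $L=H$. Thus $x\circ x'$ is fixed by $H$ for any two distinct $x,x'\in F$.

Now let $g\in C$ and $x\in F$ with $gx\ne x$. Then
$$\sigma(gx)\,x=x\circ gx=g(x\circ gx)=gx\circ g^2x=\sigma(gx)\,g^2x,$$
so $g^2x=x$. The group induced by $C$ on $F$ therefore has exponent at most 2 and is abelian. Since $C$ is perfect and transitive on $F$, we get $|F|=1$.~\qed

\medskip\noindent
When $\tau\colon X\to T$ is a bijection we write $x_t$ for the axis in $X$ with involution $t$. We then have $gx_t=x_{gtg^{-1}}$ for $g\in H$, and for $s\ne t$ the pair $(x_s,x_t)$ has type $NX$ with $N$ equal to the order of $st$.

We call a four-subgroup $K$ of $H$ {\em closed} if its involutions lie in $T$ and, for any two distinct involutions $s,t\in K$, the pair $(x_s,x_t)$ has type $2A$ and $x_s\circ x_t=x_{st}$. The following is a form of the known obstruction to a subgroup $2^3$ of $2A$-involutions (compare \cite[Lemma 4.2]{w17} and \cite[Lemma 2.10]{ly16}). We need it with one four-subgroup left unrestricted.

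\begin{lem}\label{cube}
Suppose that $\tau\colon X\to T$ is a bijection, and let $E\le H$ be elementary abelian of order~$8$. Then at most five of the seven four-subgroups of $E$ are closed.
\end{lem}

\pf Suppose that all of them are closed, except possibly $K=\gen{r,s}$. Let $t\in E\setminus K$. The automorphism $\sigma(x_t)$ of $V^{x_t}$ sends $x_g$ to $x_{gt}$ for every $g\in E\setminus\gen t$. Since $\gen{rt,st}\ne K$, we have $x_{rt}\circ x_{st}=x_{rs}$. Applying $\sigma(x_t)$ shows that $(x_r,x_s)$ has type $2A$ and
$$x_r\circ x_s=x_{rst}.$$
The left side does not depend on the choice of $t$, whereas the four choices give four different axes on the right. This is a contradiction.~\qed

\section{The groups $McL$ and $M_{23}$}

In \cite{bi22} the types of pairs of axes for $U_3(5)$ are read off from the subalgebras of a $6A$ algebra. We start in the same way. Lemma~\ref{centre} then supplies the $2A$ condition, which is assumed there.

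\begin{lem}\label{closed}
Let $H$ be a finite group with a single class $T$ of involutions, and suppose that $T$ is a Majorana class. Assume that $H$ contains dihedral groups of orders $10$ and $12$, and let $K$ be a four-subgroup of the latter. If $H$ is transitive on the ordered pairs of involutions which generate conjugates of $K$, then all conjugates of $K$ are closed.
\end{lem}

\pf By Lemma~\ref{inj}(i) the axes $x_t$ are defined. Let $t_0,t_1$ be involutions generating the dihedral group $D$ of order 12. Then $(a_0,a_1)=(x_{t_0},x_{t_1})$ has type $6A$. Put $t_3=\tau(a_3)$, so that $w=t_0t_3$ is the central involution of $D$.

Each of the pairs $(t_0,t_3)$, $(w,t_0)$ and $(w,t_1)$ generates a Sylow $2$-subgroup of $D$. By assumption the three pairs are conjugate in $H$. Since $(a_0,a_3)$ has type $2A$, so do $(x_w,a_0)$ and $(x_w,a_1)$. Lemma~\ref{centre}(ii) now gives
$$x_{t_0t_3}=x_w=a_0\circ a_3=x_{t_0}\circ x_{t_3}.$$
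By transitivity the same relation holds for every pair of involutions generating a conjugate of $K$.~\qed

\begin{lem}\label{mcl}
Neither $McL$ nor $M_{23}$ has a Majorana class.
\end{lem}

\pf Both groups have one class of involutions and contain $A_7$, which has dihedral subgroups of orders 10 and 12. Suppose that the class of involutions is a Majorana class.

In $McL$, property (P1) and Lemma~\ref{closed} show that every four-subgroup is closed. Since $McL$ contains $2^3$, this contradicts Lemma~\ref{cube}.

Consider $M_{23}$, with $t$ and $Q$ as in (P2). The group $N(Q)$ is transitive on $Q\setminus\{1\}$, so $Q=O_2(C(q))$ for every involution $q\in Q$. Hence every involution lies in exactly one conjugate of $Q$. Say that a four-subgroup is of the {\em first kind} if it lies in a conjugate of $Q$, and of the {\em second kind} otherwise.

For each kind, $M_{23}$ is transitive on the ordered pairs of involutions generating a four-subgroup of that kind. For the first kind this is the double transitivity in (P2). For the second kind we must see that the involutions $s\in C(t)\setminus Q$ are conjugate in $C(t)$. Their images in $L_3(2)$ are conjugate. The involutions in the coset $Qs$ form the set $C_Q(s)s=[Q,s]s$, which is one $Q$-orbit. This proves the claim.

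By Lemma~\ref{closed}, all four-subgroups of one of the two kinds are closed. If it is the first kind, a subgroup of order 8 in $Q$ contradicts Lemma~\ref{cube}. If it is the second, take an involution $s\in C(t)\setminus Q$ and put $E=C_Q(s)\times\gen s\cong2^3$. Each of the six four-subgroups of $E$ other than $C_Q(s)$ meets $Q$ in a group of order 2, and so is of the second kind. Again Lemma~\ref{cube} is contradicted.~\qed

\section{The group $Co_2$}

The class $2A$ of $Co_2$ does not meet $McL$ or $M_{23}$, and no product of two of its elements has order 5 or~6. We exclude it by combining Lemma~\ref{centre} with the spectrum of the Gram matrix. Gram spectra were used to exclude large symmetric groups in \cite{fim16}.

\begin{lem}\label{co2}
The class $2A$ of $Co_2$ is not a Majorana class.
\end{lem}

\pf Suppose that it is. By (P5) and Lemma~\ref{inj}(ii) there is exactly one axis $x_t\in X$ for each $t\in2A$. Let $g_j$ be the value of $\ip{x_s,x_t}$ for $(s,t)\in R_j$. By Table~1,
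$$g_1,g_2\in\{0,32\},\qquad g_3\in\{4,13\},\qquad g_4\in\{4,8\}.$$

First let $g_4=4$, so that the pairs in $R_4$ have type $4B$. A $4B$ algebra contains a pair of axes from $X$ of type $2A$. Hence $g_i=32$ for some $i\in\{1,2\}$. Fix $(s,t)\in R_4$. The number of involutions in relation $R_i$ to both $s$ and $t$ is
$$p^4_{ii}=\frac1{56925\,k_4}\sum m\,\theta_i^2\,\theta_4,$$
where the sum runs over the rows of Table~3. This gives $p^4_{11}=18$ and $p^4_{22}=9$. So at least nine axes have type $2A$ with both $x_s$ and $x_t$. By Lemma~\ref{centre}(ii) they all coincide, which is absurd.

Therefore $g_4=8$, and the pairs in $R_4$ have type $4A$. A $4A$ algebra contains a pair of axes from $X$ of type $2B$, so $g_1=0$ or $g_2=0$. The matrix $(\ip{x_s,x_t})_{s,t\in 2A}$ is positive semidefinite, and each row of Table~3 gives an eigenvalue
$$256+g_1\theta_1+g_2\theta_2+g_3\theta_3+8\theta_4$$
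of it. Since $4\le g_3\le13$, there is a negative eigenvalue in each of the three cases:
\begin{center}
\begin{tabular}{c|r|l}
$(g_1,g_2)$ & $m$ & eigenvalue\\
\hline
$(0,0)$ & $2024$ & $-1184-64g_3\le-1440$\\
$(0,32)$ & $275$ & $-15872+1088g_3\le-1728$\\
$(32,0)$ & $23000$ & $-1184+80g_3\le-144$
\end{tabular}
\end{center}
This contradiction proves the lemma.~\qed

\medskip\noindent
The Gram matrix alone would not have been enough. For $(g_1,g_2,g_3,g_4)=(32,0,13,4)$ its eigenvalues are $388\,224$, $17\,280$, $3024$, $144$ and $0$, so it is positive semidefinite.

\section{Completion of the proofs}

\noindent{\em Proof of Theorem~\ref{A}.}~~The thirteen representations exist by Lemma~\ref{exist}. We show that none of the other thirteen groups has a Majorana class.

For $Th$, $J_1$, $J_3$, $J_4$, $O'N$, $Ly$ and $Ru$ this follows from (P4), and for $M_{23}$ and $McL$ it is Lemma~\ref{mcl}. For the remaining four groups we go through the classes in (P3).
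\begin{itemize}
\item The class $2A$ of $M_{24}$ meets $M_{23}$. The classes $2A$ of $Co_3$, $2B$ of $Co_2$ and $2A$ of $Co_1$ meet $McL$. These four are excluded by Lemma~\ref{mcl}.
\item The class $2A$ of $Co_2$ is excluded by Lemma~\ref{co2}.
\item The classes $2B$ of $M_{24}$, $2B$ of $Co_3$, $2C$ of $Co_2$, and $2B$ and $2C$ of $Co_1$ are excluded by (P4).\qed
\end{itemize}

\noindent{\em Proof of Theorem~\ref{B}.}~~The nineteen groups occur by Lemma~\ref{exist}. Let $S$ be one of the other seven. Suppose that $S$ is a composition factor of a finite group $G$ with a Majorana representation, and choose a chief factor $S^n$ of $G$. Let $\overline G$ be the group induced by $G$ on this factor. Then $\overline G$ has minimal normal subgroup $S^n$ with trivial centralizer, and is generated by a normal set $T$ of $6$-transpositions.

Suppose that some $t\in T$ moves a direct factor of $S^n$, and take an element $g$ of order greater than 6 in that factor. Then $t\,t^g=(g^{-1})^t g$ has the same order as $g$, which is impossible. So $T$ normalizes every factor. Hence $n=1$ and $S\le\overline G\le{\rm Aut}(S)$. By (P4) such a group has no class of $6$-transpositions.~\qed

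\end{document}
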